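\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\hh}{\hat{h}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rk}{\mathrm{rank}\,}

\begin{document}

\title[Long arithmetic progressions are almost independent]{Long arithmetic progressions on quadratic twists of an elliptic curve are almost independent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For elliptic curves over $\Q$ with a fixed non-zero $j$-invariant, we prove that $N$ rational points whose $x$-coordinates form a non-trivial arithmetic progression generate a group of rank $N-O(N^{3/5+\epsilon})$. This is an asymptotically optimal form of Bremner's prediction that such points tend to be independent. For every fixed $j$-invariant, zero included, we obtain the lower bounds $2N/3-O(1)$ for $x$-coordinates and $N/2-O(1)$ for $y$-coordinates. With no condition on the $j$-invariant, all but finitely many progressions in $x$-coordinates of a given length $N$ have rank at least $N-12$. The proofs use $2$-descent, positivity of local heights, and a theorem of Vojta on points of bounded degree.
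\end{abstract}

\maketitle

\section{Introduction}

There are few ways of showing that a collection of rational points on an elliptic curve is linearly independent without computing with the points themselves. This paper concerns a pattern in their coordinates which forces almost all of them to be independent.

Let $E$ be an elliptic curve over $\Q$ with equation $y^2=f(x)$, where $f$ is a monic cubic. Points $P_1,\dots,P_N\in E(\Q)$ form an \emph{$x$-arithmetic progression} if $x(P_i)=a+ib$ for some $a,b\in\Q$ with $b\ne0$. Replacing $x$ by $y$ gives the notion of a \emph{$y$-arithmetic progression}. Thus all our progressions are non-trivial. The \emph{rank} of a progression is the rank of the group that its points generate. We write $\beta_x(E)$ and $\beta_y(E)$ for the greatest lengths of progressions of each kind on $E$.

Bremner \cite{Bremner} observed that the points of an $x$-arithmetic progression tend to be linearly independent; see also \cite{BST}. Garcia-Fritz and Pasten \cite[Theorem 1.1]{GFP} proved that the curves with $j$-invariant $j_0$ satisfy
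\begin{equation}\label{EqnGFP}
1+\rk E(\Q)\ge c(j_0)\log\max\{\beta_x(E),\beta_y(E)\}
\end{equation}
for some $c(j_0)>0$. By the uniform Mordell--Lang theorem of Gao, Ge and K\"uhne \cite{GGK} the constant can be taken to be absolute, as explained in \cite{GFPnote}. Other proofs, and extensions to other patterns, have been given by Choi \cite{Choi} (subject to Lang's height conjecture, which is known in quadratic twist families), by Harrison, Mudgal and Schmidt \cite{HMS}, and in \cite{GFPpatterns}. In all these works the lower bound for the rank is logarithmic in the length $N$, whereas Bremner's observation suggests a rank close to $N$. In the setting of \eqref{EqnGFP} we prove

\begin{theorem}\label{ThmIntro}
Let $j_0\in\Q$ and $\epsilon>0$. There are effectively computable constants $c_1(j_0,\epsilon)$ and $c_2(j_0)$ such that the following holds on every elliptic curve $E$ over $\Q$ with $j$-invariant $j_0$.
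\begin{itemize}
\item[(i)] If $j_0\ne0$, every $x$-arithmetic progression of length $N$ has rank at least
$$
N-c_1(j_0,\epsilon)N^{3/5+\epsilon}.
$$
\item[(ii)] For any $j_0$, every $x$-arithmetic progression of length $N$ has rank at least $2N/3-c_2(j_0)$, and every $y$-arithmetic progression of length $N$ has rank at least $N/2-c_2(j_0)$.
\end{itemize}
In particular,
$$
\rk E(\Q)\ge \tfrac12\max\{\beta_x(E),\beta_y(E)\}-c_2(j_0).
$$
\end{theorem}

A progression of length $N$ has rank at most $N$, so the main term in (i) is optimal: after removing $O(N^{3/5+\epsilon})$ points, the remaining ones are independent. Part (i) is a case of Theorem \ref{ThmMainX}, whose constant depends only on the number of primes in the denominator of $j$ and on the $2$-torsion in the class group of the field generated by a point of order $2$. Hence (i) also holds in each quadratic twist family with $j=0$. We do not obtain it for all curves with $j=0$ at once, because that field then varies. The coefficient $1/2$ in (ii) comes from a result on algebraic points, Theorem \ref{ThmGram}, for which it is sharp. We do not know whether it can be increased for rational points.

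If finitely many exceptions of each length are allowed, then the loss of rank is bounded and the $j$-invariant may vary. Call two $x$-arithmetic progressions $(P_i)$ and $(P_i')$ \emph{equivalent} if an isomorphism over $\Q$ between their curves takes each $P_i$ to $\pm P_i'$.

\begin{theorem}[cf.\ Sec.\ \ref{SecFinite}]\label{ThmFinite}
Fix $N$. Among the $x$-arithmetic progressions of length $N$ on all elliptic curves over $\Q$, only finitely many equivalence classes have rank less than $N-12$.
\end{theorem}

Let us describe the proof of Theorem \ref{ThmIntro}. Up to a common factor, $2$-descent sends $P_i$ to $i-\theta$, where $\theta$ is a root of $f(a+bt)$. Counting points over finite fields shows that $\theta$ has a pole at almost every prime up to about $N^2/(\log N)^2$. Consequently, outside a fixed set, a prime at which some $i-\theta$ vanishes is larger than $N$ and belongs to that index alone. If the order of vanishing is odd, the prime separates $P_i$ from the other points. This use of large primes is familiar from the work of Erd\H{o}s and Selfridge \cite{ES}. The indices having no such prime fall into a bounded number of square classes. We count them by adapting the method of Bombieri, Granville and Pintz \cite{BGP} and of Bombieri and Zannier \cite{BZ}; the exponent $3/5$ for rational squares in a progression is due to the latter. For (ii) we compare the trace of the height pairing matrix with the size of its eigenvalues. This is a matrix form of Mumford's gap principle \cite{Mumford}, and it uses positivity of local heights in the spirit of \cite{HS,BP}. Gap principles were applied to progressions in \cite{Choi}.

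We turn to applications. Let $E^{(D)}$ be the twist of $E$ by a squarefree integer $D$ having $\omega(D)$ prime factors. The bound for $\beta_x(E^{(D)})$ in \cite{GFP} is exponential in $\omega(D)$. Our argument gives

\begin{corollary}[cf.\ Sec.\ \ref{SecTwists}]\label{CoroTwists}
For every elliptic curve $E$ over $\Q$ and every $\epsilon>0$ we have
$$
\beta_x(E^{(D)})\le\omega(D)+O_{E,\epsilon}\bigl((1+\omega(D))^{3/5+\epsilon}\bigr).
$$
\end{corollary}

Put $\beta=\max\{\beta_x,\beta_y\}$. It is shown in \cite{GFP} that a small positive power of $\beta$ has bounded average on the Mordell curves $A_n:y^2=x^3+n$, and that every power does on the congruent number curves $B_n:y^2=x^3-n^2x$. We obtain exponential moments.

\begin{corollary}[cf.\ Sec.\ \ref{SecAvg}]\label{CoroAvg}
The average of $3^{\beta(A_n)/4}$ over sixth-power free $n$ with $|n|\le X$ is bounded as $X\to\infty$. For every $k>0$, so is the average of $\exp(k\beta(B_n))$ over odd squarefree $n$ with $1\le n\le X$.
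\end{corollary}

Bremner also asked whether $\beta_x$ is bounded. We do not settle this, but the same descent gives a conditional answer in large families. For a number field $L$ consider the following statement, in which $h$ is the absolute logarithmic height and $h(G)$ is the largest height of a coefficient of $G$.
\begin{itemize}
\item[$\mathrm{M}(L)$:] There is a constant $C_L$ such that $h(t)\le C_L(1+h(G))$ whenever $G$ is a separable sextic over $L$ and $t,z\in L$ satisfy $z^2=G(t)$.
\end{itemize}

\begin{theorem}[cf.\ Sec.\ \ref{SecCond}]\label{ThmCond}
Assume $\mathrm{M}(L)$. Then $\beta_x(E)$ is bounded in terms of $L$ alone, for all elliptic curves $E$ over $\Q$ with $E[2]\subseteq E(L)$.
\end{theorem}

A height bound containing $\mathrm{M}(\Q)$ is quoted by Wu \cite[equation (3)]{Wu} from recent formalized work of Alp\"oge, Anonymous and Claude. Granting it, $\beta_x$ is absolutely bounded on the curves with full rational $2$-torsion, which include the $B_n$. We have not checked that work, and none of our other results uses it. For related deductions from Vojta's conjectures see Pasten \cite{Pasten}.

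\section{Review of heights, descent and point counting}

The results in this section are standard. Implied constants are absolute unless we indicate otherwise.

\subsection{Heights}
For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends a usual absolute value of $\Q$, and $n_v=[K_v:\Q_v]/[K:\Q]$. Thus $h(\alpha)=\sum_vn_v\log^+|\alpha|_v$. The canonical height $\hh(P)=\frac12\lim4^{-n}h(x(2^nP))$ is a positive definite quadratic form on $E(K)\otimes\R$. If $E$ is given by $y^2=f(x)$ with $f\in\Z[x]$ a monic cubic whose coefficients are at most $T\ge2$ in absolute value, then by \cite[Theorem 1.1]{SilDiff}
\begin{equation}\label{EqnCompare}
\hh(P)=\tfrac12h(x(P))+O(\log T)\qquad\text{for }P\in E(\Q^{alg})-\{O\}.
\end{equation}
For two affine points with $x_1\ne x_2$, and with $a_2$ the coefficient of $x^2$ in $f$, we have
\begin{equation}\label{EqnChord}
x\bigl((x_1,y_1)-(x_2,y_2)\bigr)=\mu^2-a_2-x_1-x_2,\qquad \mu=\frac{y_1+y_2}{x_1-x_2}.
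\end{equation}

\subsection{Descent}
Let $e$ be a root of $f$ and let $L=\Q(e)$. There is a homomorphism
$$
\kappa:E(\Q)\to L^\times/L^{\times2}\quad\text{with}\quad\kappa(P)=x(P)-e\ \text{ for }P\ne O,(e,0).
$$
If $f\in\Z[x]$, its values have even order at the primes not dividing $2\,\mathrm{disc}(f)$.

For any number field $L$ put $h_2(L)=\dim_{\F_2}\mathrm{Cl}(L)[2]$. If $\Sigma$ is a finite set of places containing the infinite ones, let $L(\Sigma,2)$ be the group of square classes having even order outside $\Sigma$. Then
\begin{equation}\label{EqnSelmer}
\dim_{\F_2}L(\Sigma,2)\le\#\Sigma+h_2(L).
\end{equation}
If $f$ has three integer roots and $\Sigma$ contains the primes dividing $2\,\mathrm{disc}(f)$, then $E(L)/2E(L)$ embeds in $L(\Sigma,2)^2$. See \cite[VIII.1 and X.1]{AEC}.

\subsection{Curves over finite fields}
Let $p>6$ be prime, let $Z$ be an absolutely irreducible curve of degree at most $6$ in $\A^2$ or $\A^3$ over $\F_p$, and let $g$ be a coordinate which is non-constant on $Z$. For every arithmetic progression $I\subseteq\F_p$,
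\begin{equation}\label{EqnWeil}
\#\{z\in Z(\F_p):g(z)\in I\}=\#I+O(\sqrt p\log p).
\end{equation}
Indeed, $\#Z(\F_p)=p+O(\sqrt p)$ by Weil's theorem, the sum of $\psi(g(z))$ over $Z(\F_p)$ is $O(\sqrt p)$ for each non-trivial additive character $\psi$ by \cite[Theorem 6]{Bombieri}, and the absolute values of the Fourier coefficients of $1_I$ have sum $O(\log p)$.

\section{Preliminary lemmas on reduction modulo small primes}

Translating $x$ preserves both kinds of progression, so from now on the curves carrying our progressions have $f(x)=x^3+Ax+B$.

Each of the next two proofs ends with an inequality $\min\{N,p\}\le C\sqrt p\log p$, where $C$ is absolute. Fix absolute constants $p_0>6$ and $c_0>0$ so that these inequalities fail whenever
$$
p_0\le p\le c_0N^2/(\log N)^2.
$$
We call the primes in this range \emph{small}. We may always assume that $N$ is large. In particular, every prime in $[p_0,N]$ is small.

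To an $x$-arithmetic progression with $x(P_i)=a+ib$ we attach the polynomial
$$
F(t)=f(a+bt)=b^3(t-\theta_1)(t-\theta_2)(t-\theta_3).
$$
Its values $F(1),\dots,F(N)$ are squares in $\Q$, and its roots are the numbers $(e-a)/b$ with $f(e)=0$.

\begin{lemma}\label{LemmaRedX}
Let $p$ be a small prime and let $v$ be a place above $p$ of the splitting field of $F$. Then $|\theta_k|_v>1$ for at least one $k$. If $j(E)$ is $p$-integral, this holds for all $k$.
\end{lemma}

\begin{proof}
Write $F=p^mF_1$, where $F_1$ has $p$-integral coefficients and non-zero reduction $\bar F$. If $1\le i\le N$ and $\bar F(i)\ne0$, then $m$ is even and $\bar F(i)$ is a square in $\F_p$. Let $I$ be the image of $\{1,\dots,N\}$ in $\F_p$. The curve $y^2=\bar F(t)$ has at least $2(\#I-3)$ points with $t\in I$. If it were absolutely irreducible, \eqref{EqnWeil} would give $\min\{N,p\}\ll\sqrt p\log p$, which is excluded.

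Thus $\bar F$ is either a constant or of the form $c(t-t_0)^2$. In the first case no root of $F$ is $v$-integral. In the second, two roots, say $\theta_1$ and $\theta_2$, are integral and congruent, and $\theta_3$ is not integral. Then $\lambda=(\theta_2-\theta_1)/(\theta_3-\theta_1)$ has $|\lambda|_v<1$, so $j(E)=256(\lambda^2-\lambda+1)^3/(\lambda^2(\lambda-1)^2)$ is not $p$-integral.
\end{proof}

\begin{lemma}\label{LemmaRedY}
Consider a $y$-arithmetic progression of length $N$ with $y(P_i)=a+ib$. Let $p\equiv1\pmod3$ be a small prime at which $A,B,a,b$ are integral and $4A^3+27B^2$ is a unit. Then $b$ is not a unit at $p$.
\end{lemma}

\begin{proof}
Suppose that it is. The residues of $a+ib$ form a progression $I\subseteq\F_p$ of size $\min\{N,p\}$. Let $n(u)$ be the number of affine points of $E(\F_p)$ with $y=u$. For $u\in I$ we have $1\le n(u)\le3$. Hence \eqref{EqnWeil}, applied to $E$, gives
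\begin{equation}\label{EqnPairs}
\sum_{u\in I}n(u)(n(u)-1)\le3\sum_{u\in I}(n(u)-1)\ll\sqrt p\log p.
\end{equation}
If $A\ne0$ in $\F_p$, let $Z$ be the curve
$$
y^2=f(x),\qquad x^2+xx'+x'^2+A=0.
$$
The second equation defines a smooth conic. Above a root $x$ of $f$, the two values of $x'$ are the other two roots of $f$. They are distinct, so $f(x)$ has simple zeros on the conic and $Z$ is absolutely irreducible. If $A=0$ in $\F_p$, define $Z$ instead by $y^2=f(x)$ and $x'=\zeta x$, where $\zeta\in\F_p^\times$ has order $3$.

In both cases $f(x')=f(x)$ on $Z$, and $x=x'$ at no more than four points. By \eqref{EqnWeil} the left side of \eqref{EqnPairs} is therefore at least $\#I-O(\sqrt p\log p)$. So $\min\{N,p\}\ll\sqrt p\log p$, which is excluded.
\end{proof}

\section{Squares in arithmetic progressions of large height}

We need a version over number fields of the bound in \cite{BZ}. Our progressions have large height, and this permits a short proof.

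\begin{theorem}\label{ThmSquares}
Let $L$ be a number field of degree at most $3$ and let $\theta\in L$ satisfy $h(\theta)\ge N$. Let $S\subseteq\{1,\dots,N\}$ be such that the numbers $i-\theta$, for $i\in S$, lie in a single class of $L^\times/L^{\times2}$. Then
$$
\#S\ll_\epsilon3^{h_2(L)}N^{3/5+\epsilon}.
$$
\end{theorem}

\subsection{Auxiliary elliptic curves}
Keep the hypotheses of the theorem. For a triple $\mathbf n$ of integers $0<n_1<n_2<n_3\le N$, let $T(\mathbf n)$ be the set of numbers $t=(i-\theta)/m$, with $i,m\in\{1,\dots,N\}$, such that
$$
t(t+n_1)(t+n_2)(t+n_3)=z^2\quad\text{for some }z\in L.
$$

\begin{lemma}\label{LemmaGap}
We have $\#T(\mathbf n)\ll_\epsilon121^{h_2(L)}N^\epsilon$.
\end{lemma}

\begin{proof}
Put $k=n_1n_2n_3$. Each $t\in T(\mathbf n)$, with a choice of $z$, gives the $L$-rational point $(k/t,kz/t^2)$ on
$$
E_{\mathbf n}:\ Y^2=(X+n_2n_3)(X+n_1n_3)(X+n_1n_2)=X^3+a_2X^2+a_4X+k^2.
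$$
By \eqref{EqnCompare} this point has canonical height $\frac12h(\theta)+O(\log N)\le h(\theta)$.

Let $Q_r=(X_r,Y_r)$, for $r=1,2,3$, come from three different values of $t$. We claim that
\begin{equation}\label{EqnGap}
\sum_{r<s}\hh(Q_r-Q_s)\ge h(\theta)-O(\log N).
\end{equation}
The slopes $\mu_{rs}=(Y_r+Y_s)/(X_r-X_s)$ satisfy
\begin{equation}\label{EqnSlopes}
2Y_1=\mu_{12}(X_1-X_2)+\mu_{13}(X_1-X_3)-\mu_{23}(X_2-X_3).
\end{equation}
Let $v$ be a finite place with $|\theta|_v>|2k|_v^{-2}$. Then $|X_r|_v\le|\theta|_v^{-1}<|k|_v^2$, so $|Y_1|_v=|k|_v$. By \eqref{EqnSlopes}, some slope has $|\mu_{rs}|_v\ge|2k\theta|_v>1$, and then $|X(Q_r-Q_s)|_v=|\mu_{rs}|_v^2$ by \eqref{EqnChord}. Hence
$$
\sum_{r<s}\log^+|X(Q_r-Q_s)|_v\ge2\log^+|\theta|_v+4\log|2k|_v.
$$
At the other finite places this inequality holds because its right side is at most $0$.

Let $v$ be an infinite place with $|\theta|_v\ge N^{10}$. Then $|X_r|_v\le2N^4/|\theta|_v$. As $a_2\le3N^2$, $a_4\le3N^4$ and $k\ge6$, we get $|Y_1|_v\ge1$. By \eqref{EqnSlopes}, some slope has $|\mu_{rs}|_v\ge|\theta|_v/(6N^4)$, and then $|X(Q_r-Q_s)|_v\ge|\mu_{rs}|_v^2/2$. So at every infinite place the sum above is at least $2\log^+|\theta|_v-O(\log N)$. Adding over all places and using \eqref{EqnCompare} proves \eqref{EqnGap}.

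Thus among any three of our points there are two whose difference has canonical height at least $h(\theta)/4$. Let $\rho=\rk E_{\mathbf n}(L)$. The ball of radius $h(\theta)^{1/2}$ in $E_{\mathbf n}(L)\otimes\R$ can be covered by $11^\rho$ balls of one fifth of that radius, and each of them accounts for at most two values of $t$. So $\#T(\mathbf n)\le2\cdot11^\rho$. The discriminant of $E_{\mathbf n}$ is an integer of size $N^{O(1)}$, so descent and \eqref{EqnSelmer} give $\rho\le2h_2(L)+O(\log N/\log\log N)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmSquares}}
Let $s=\#S$; we may assume $s\ge32$. For each integer $m$ with $s/16<m\le s/8$, divide $S$ into residue classes modulo $m$, and each class into disjoint quadruples. At most $3m$ elements are left over, so there are at least $s/8$ quadruples. Altogether we get $\gg s^2$ pairs consisting of a modulus $m$ and a quadruple $i_0<i_1<i_2<i_3$.

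To such a pair attach $t=(i_0-\theta)/m$ and the integers $n_r=(i_r-i_0)/m\le16N/s$. The product $\prod_{r=0}^3(i_r-\theta)$ is a square, so $t\in T(\mathbf n)$. The number $t$ determines $m$ and $i_0$, since otherwise $\theta$ would be a rational number of height $O(\log N)$. Hence $(\mathbf n,t)$ determines the pair, and Lemma \ref{LemmaGap} gives
$$
s^2\ll_\epsilon(N/s)^3\cdot121^{h_2(L)}N^\epsilon.
$$
As $121<3^5$, the theorem follows. \qed

\section{Independence of points in $x$-arithmetic progressions}\label{SecX}

\subsection{Main result for $x$-coordinates}

\begin{theorem}\label{ThmMainX}
For each $\epsilon>0$ there is an effectively computable $c(\epsilon)$ with the following property. Let $E$ be an elliptic curve over $\Q$, let $L$ be the field generated by one of its points of order $2$, and let $\omega$ be the number of primes dividing the denominator of $j(E)$. Then every $x$-arithmetic progression of length $N$ on $E$ has rank at least
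$$
N-c(\epsilon)\,8^{\omega+h_2(L)}N^{3/5+\epsilon}.
$$
\end{theorem}

We may assume that $N$ is large and that $8^\omega\le N$. Write $L=\Q(e)$ with $f(e)=0$, and put $\theta=(e-a)/b$. By Lemma \ref{LemmaRedX}, each small prime $p$ at which $j(E)$ is integral contributes at least $\frac13\log p$ to $h(\theta)$. The other small primes are at most $\log N$ in number. Therefore $h(\theta)\ge N$. In particular $\theta\notin\{1,\dots,N\}$, and
$$
\kappa(P_i)=b(i-\theta).
$$
Let $\Sigma$ consist of the infinite places of $L$ and of the places above primes which are less than $p_0$ or divide the denominator of $j(E)$. Then $\#\Sigma\le3\omega+O(1)$. We say that a place $w\notin\Sigma$ \emph{marks} the index $i$ if $\ord_w(i-\theta)$ is positive and odd.

\begin{lemma}\label{LemmaPrivate}
If $w$ marks $i$, then $w$ lies above a prime $p>N$, and $\ord_w(i'-\theta)=0$ for all indices $i'\ne i$.
\end{lemma}

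\begin{proof}
The number $\theta$ is $w$-integral, so $p$ is not small by Lemma \ref{LemmaRedX}. As $p\ge p_0$, we get $p>N$. Thus $i'-i$ is a unit at $w$, and so is $i'-\theta$.
\end{proof}

\begin{lemma}\label{LemmaUnmarked}
The number of unmarked indices is $O_\epsilon(8^{\omega+h_2(L)}N^{3/5+\epsilon})$.
\end{lemma}

\begin{proof}
Let $i$ be unmarked and let $w\notin\Sigma$. If $\ord_w\theta<0$, then $\ord_w(i-\theta)=\ord_w\theta$. Otherwise $\ord_w(i-\theta)$ is even. In both cases the parity does not depend on $i$. Hence the classes of the numbers $i-\theta$ with $i$ unmarked lie in one coset of $L(\Sigma,2)$. By \eqref{EqnSelmer} there are $O(8^\omega2^{h_2(L)})$ such classes, and Theorem \ref{ThmSquares} applies to each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMainX}]
Let $\Gamma$ be the group generated by the $P_i$, and let $M$ be the number of marked indices. For each marked $i$ choose a place $w_i$ that marks it, and define the homomorphism
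$$
\phi_i:\Gamma/2\Gamma\to\F_2,\qquad P\mapsto\ord_{w_i}\kappa(P).
$$
By Lemma \ref{LemmaPrivate} we have $\phi_i(P_{i'})=\ord_{w_i}(b)+\delta_{ii'}$. As $i$ and $i'$ run over the marked indices, this matrix differs from the identity by a matrix of rank at most $1$. So $\dim_{\F_2}\Gamma/2\Gamma\ge M-1$. Since $\dim_{\F_2}\Gamma[2]\le2$, we obtain $\rk\Gamma\ge M-3$, and Lemma \ref{LemmaUnmarked} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{ThmIntro}(i)}
If $j_0\ne0,1728$, the curves over $\Q$ with invariant $j_0$ are the quadratic twists of a single curve, so the same field $L$ serves for all of them. If $j_0=1728$, the curves are $y^2=x^3+Ax$, and we take $L=\Q$. In both cases Theorem \ref{ThmMainX} gives the result. \qed

\section{The height pairing on an arithmetic progression}

\subsection{A result for algebraic points}
Fix a curve $E_0:y^2=x^3+Ax+B$ with $A,B\in\Z$ and $j$-invariant $j_0$. In this section the implied constants may depend on $E_0$. Let $g$ be $x$ or $y$, and let $d\in\{2,3\}$ be its degree.

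\begin{theorem}\label{ThmGram}
Let $N\ge2$ and let $P_1,\dots,P_N\in E_0(\Q^{alg})$ satisfy $g(P_i)=a+ib$ with $b\ne0$. Suppose that the projective height $H=h(1:a:b)$ is at least $N^{3/2}\log N$. Then the $P_i$ generate a group of rank at least
$$
\frac{2N}{d+1}-O(1).
$$
\end{theorem}

For $g=y$ this is sharp up to the $O(1)$. Indeed, take $N$ even, $b$ of large height and $a=-(N+1)b/2$. One may then choose $P_{N+1-i}=-P_i$, and the rank is at most $N/2$.

For the proof, write $g^*(a+ib)=Q_{i,1}+\dots+Q_{i,d}$ as a divisor, with $Q_{i,1}=P_i$. These $d$ points have sum $O$ in $E_0$. Let $K$ be a number field over which all the $Q_{i,k}$ are defined. For each place $v$ of $K$ put
$$
m_v=\log\max\{1,|a|_v,|b|_v\},\qquad\rho_v=\Bigl(1+\frac1d\Bigr)m_v-\log|b|_v\ \ge\ \frac{m_v}{d}\ \ge\ 0.
$$
By the product formula,
\begin{equation}\label{EqnD}
D:=\sum_vn_v\rho_v=\Bigl(1+\frac1d\Bigr)H.
\end{equation}
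From \eqref{EqnCompare} and the equation of $E_0$ we have $\hh(Q)=h(g(Q))/d+O(1)$ for $Q\ne O$. In particular $\hh(Q_{i,k})\ll H$.

\subsection{A positive definite approximation}
Recall that a real even function $\Phi$ on an abelian group is \emph{positive definite} if $\sum_{r,s}c_rc_s\Phi(R_r-R_s)\ge0$ for all finite families of elements $R_r$ and real numbers $c_r$.

\begin{lemma}\label{LemmaPhi}
There is a positive definite function $\Phi:E_0(K)\to[0,D]$ with $\Phi(O)=D$ such that
$$
\hh(Q_{i,k}-Q_{i',k'})=\Phi(Q_{i,k}-Q_{i',k'})+O(\log N)\qquad\text{whenever }i\ne i'.
$$
\end{lemma}

\begin{proof}
Put $\lambda_v(P)=\frac12\log^+|x(P)|_v$ and $\lambda_v(O)=\infty$. Let $\varepsilon_v$ be $1$ for infinite $v$ and $0$ for finite $v$. We first construct positive definite functions $\Phi_v$ with values in $[0,\rho_v]$ such that $\Phi_v(O)=\rho_v$ and
\begin{equation}\label{EqnTrunc}
\Phi_v=\min\{\lambda_v,\rho_v\}+O(\varepsilon_v).
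\end{equation}
Let $v$ be finite. As the equation of $E_0$ is integral, the set $\{P:\lambda_v(P)>t\}$ is a subgroup of the formal group for each $t\ge0$. Its indicator function is positive definite, and we let $\Phi_v$ be the integral of this function over $0\le t\le\rho_v$.

Let $v$ be infinite. Write $E_0(\C)=\C/\Lambda$, and let $\|z\|$ be the distance from $z$ to $\Lambda$. Since $x$ has a double pole at $O$, we have $\lambda_v(z)=\log^+(1/\|z\|)+O(1)$. Fix $s_0>0$ so that discs of radius $2s_0$ embed in $\C/\Lambda$. For $0<s\le s_0$ let $U_s=\{z:\|z\|\le s\}$ and
$$
\varphi_s(z)=\frac{\mathrm{area}(U_s\cap(z+U_s))}{\mathrm{area}(U_s)}.
$$
Being an autocorrelation, $\varphi_s$ is positive definite. It takes values in $[0,1]$, vanishes for $\|z\|>2s$, and equals $1-O(\|z\|/s)$. Hence $\Phi_v=\int_0^{\rho_v}\varphi_{s_0\exp(-t)}\,dt$ satisfies \eqref{EqnTrunc}.

Next we show that the truncation loses little. Let $Q=(x_1,y_1)$ and $Q'=(x_2,y_2)$ have $g(Q)\ne g(Q')$, and put $M=\max\{1,|g(Q)|_v,|g(Q')|_v\}$. Up to constant factors at the infinite places, we have $|x_r|_v\le M^{2/d}$, $|y_r|_v\le M^{3/d}$ and $|g(Q)-g(Q')|_v\le M$. Also $x(Q-Q')=\mu^2-x_1-x_2$, where
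$$
\mu=\frac{y_1+y_2}{x_1-x_2}\quad\text{if }g=x,\qquad\mu=\frac{x_1^2+x_1x_2+x_2^2+A}{y_1-y_2}\quad\text{if }g=y.
$$
The second formula remains valid when $Q'=-Q$. In both cases we get
$$
\lambda_v(Q-Q')\le\Bigl(1+\frac1d\Bigr)\log M-\log|g(Q)-g(Q')|_v+O(\varepsilon_v).
$$
For $Q=Q_{i,k}$ and $Q'=Q_{i',k'}$ with $i\ne i'$, this gives
$$
\lambda_v(Q-Q')\le\rho_v+\log^+|i-i'|_v^{-1}+O(\varepsilon_v\log N).
$$
Set $\Phi=\sum_vn_v\Phi_v$. The lemma follows from the last inequality and \eqref{EqnTrunc}, because $\hh=\sum_vn_v\lambda_v+O(1)$ away from $O$.
\end{proof}

We will combine this lemma with an identity valid for any quadratic form:
\begin{equation}\label{EqnPolar}
2\hh\Bigl(\sum_rc_rR_r\Bigr)=-\sum_{r,s}c_rc_s\hh(R_r-R_s)\qquad\text{if }\sum_rc_r=0.
\end{equation}

\subsection{Two height estimates}

\begin{lemma}\label{LemmaMean}
We have $\hh(P_1+\dots+P_N)\ll NH$.
\end{lemma}

\begin{proof}
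Put $c_{i,1}=1-1/d$, and $c_{i,k}=-1/d$ for $k>1$. These coefficients have sum $0$, and $\sum c_{i,k}Q_{i,k}=\sum P_i$ in $E_0(K)\otimes\R$. Apply \eqref{EqnPolar} and replace $\hh$ by $\Phi$ on the right. Each of the $O(N^2)$ terms with $i\ne i'$ changes by $O(\log N)$, and each of the $O(N)$ terms with $i=i'$ changes by $O(H)$. After the replacement the right side is at most $0$. Hence $\hh(\sum P_i)\ll N^2\log N+NH\ll NH$.
\end{proof}

\begin{lemma}\label{LemmaTrace}
We have $\sum_i\hh(P_i)\ge NH/d-O(H)$.
\end{lemma}

\begin{proof}
Put $u_i=a+ib$. For each place $v$ choose an index $i_v$ minimizing $|u_i|_v$, and let $i\ne i_v$. If $v$ is finite, then $|b|_v\le|u_i|_v/|i-i_v|_v$, and the same bound holds for $|a|_v$. Thus
$$
\log^+|u_i|_v\ge m_v+\log|i-i_v|_v.
$$
Note that $\prod_{i\ne i_v}(i-i_v)$ divides $N!$. If $v$ is infinite, then $|b|_v\le2|u_i|_v$ and $|a|_v\le(2N+1)|u_i|_v$, so $\log^+|u_i|_v\ge m_v-\log(2N+1)$. Summing over $i$ and $v$ gives
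$$
\sum_ih(u_i)\ge(N-1)H-O(N\log N).
$$
The result follows because $N\log N\le H$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmGram}}
Let $r$ be the rank of the group generated by the $P_i$. On the Euclidean space $V=\{c\in\R^N:\sum c_i=0\}$ consider the quadratic form $q(c)=2\hh(\sum c_iP_i)$. Its rank is at most $r$. By Lemmas \ref{LemmaMean} and \ref{LemmaTrace}, its trace is
\begin{equation}\label{EqnTrace}
\mathrm{tr}\,q=2\sum_i\hh(P_i)-\frac2N\hh\Bigl(\sum_iP_i\Bigr)\ge\frac{2NH}{d}-O(H).
\end{equation}
By \eqref{EqnPolar} and Lemma \ref{LemmaPhi}, there is a symmetric $N\times N$ matrix $R$ with entries $O(\log N)$ such that, for $c\in V$,
$$
q(c)=D\|c\|^2-\sum_{i,i'}c_ic_{i'}\Phi(P_i-P_{i'})+c^tRc\le D\|c\|^2+c^tRc.
$$
Choose an orthonormal eigenbasis for $q$, and add this inequality over the vectors with non-zero eigenvalue. There are at most $r\le N$ of them. By the Cauchy--Schwarz inequality, the terms $c^tRc$ contribute at most $\sqrt N\,(\sum R_{ii'}^2)^{1/2}\ll N^{3/2}\log N\le H$. Therefore
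$$
\mathrm{tr}\,q\le rD+O(H).
$$
Comparing with \eqref{EqnTrace} and using \eqref{EqnD}, we get $r\ge2N/(d+1)-O(1)$. \qed

\subsection{Proof of Theorem \ref{ThmIntro}(ii)}
The curve $E$ has an equation $y^2=x^3+Au^4x+Bu^6$ with $u\in\Q^{alg}$ and $u^{12}\in\Q^\times$. Carry the progression to $E_0$ by $(x,y)\mapsto(x/u^2,y/u^3)$, and keep the notation above, with $u\in K$. Now $a,b\in u^{-d}\Q$, so $\rho_v$ is an integer multiple of $\frac1{12}\log p$ for $v\mid p$.

Let $p\equiv1\pmod3$ be a small prime not dividing $4A^3+27B^2$, and let $v\mid p$. We claim that $\rho_v>0$. Otherwise $m_v=0$, so $a$ is integral and $b$ is a unit at $v$.

If $g=x$, the roots of $F$ are the numbers $(e-a)/b$ with $e^3+Ae+B=0$. They are $v$-integral, contrary to Lemma \ref{LemmaRedX}.

If $g=y$, the $P_i$ are $v$-integral points of $E_0$, and their $y$-coordinates take at least four values modulo $v$. At most three values of $y$ occur at points of the reduced curve with $xy=0$. So both coordinates of some $P_i$ are units. Since $u\,y(P_i)/x(P_i)\in\Q$, we get $|u|_v\in p^{\Z}$. Rescaling the equation of $E$ over $\Q$, we may assume $|u|_v=1$. Then the original progression on $E$ contradicts Lemma \ref{LemmaRedY}. This proves the claim.

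By \eqref{EqnD} and the prime number theorem modulo $3$, we conclude that $H\gg N^2/(\log N)^2$ once $N$ is large in terms of $E_0$. Theorem \ref{ThmGram} then applies, with $d=2$ for $x$-coordinates and $d=3$ for $y$-coordinates. Smaller values of $N$ are absorbed by $c_2(j_0)$. All the estimates used are effective. \qed

\section{Varying the $j$-invariant}

\subsection{Progressions of a given length}\label{SecFinite}
When the $j$-invariant varies we have no control of the class group of $L$. For fixed $N$ we can use instead the following result \cite[Corollary 0.3]{Vojta}.

\begin{theorem}[Vojta]\label{ThmVojta}
Let $Y$ be a smooth projective geometrically irreducible curve of genus $\gamma$ over $\Q$, let $\pi:Y\to\Pro^1$ be a non-constant morphism over $\Q$, and let $\nu$ be a positive integer with $\gamma-1>(\nu-1)\deg\pi$. Then only finitely many $P\in Y(\Q^{alg})$ satisfy $[\Q(P):\Q]\le\nu$ and $\Q(P)=\Q(\pi(P))$.
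\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThmFinite}]
We may assume $N\ge13$. The roots of $F$ determine the equivalence class of the progression. Indeed, suppose that the progressions $a+ib$ and $a'+ib'$ give the same roots. Evaluating at an index which is not a root shows that $b/b'=u^2$ with $u\in\Q$. Then $(x,y)\mapsto(a'+(x-a)/u^2,\,y/u^3)$ is an equivalence.

So it suffices to show that if the rank $r$ is at most $N-13$, then each root $\theta\notin\{1,\dots,N\}$ of $F$ lies in a finite set depending only on $N$. Let $L=\Q(\theta)$, $\nu=[L:\Q]$ and $\tau=\dim_{\F_2}E(\Q)[2]$. Then $\tau\le2$, and $\tau=0$ if $\nu=3$.

The subsets $T\subseteq\{1,\dots,N\}$ of even size form an $\F_2$-vector space of dimension $N-1$ under symmetric difference. The linear map
$$
T\mapsto\kappa\Bigl(\sum_{i\in T}P_i\Bigr)=\prod_{i\in T}(i-\theta)\in L^\times/L^{\times2}
$$
has an image of dimension at most $r+\tau$. Its kernel $W$ therefore has dimension $k\ge12-\tau$. Let $s$ be the size of the union of the members of $W$. Since these have even size, $s\ge k+1\ge13-\tau>4\nu$.

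Let $\pi:Y\to\Pro^1$ be the cover obtained by adjoining to $\Q(t)$ the square roots of $\prod_{i\in T}(i-t)$ for all $T\in W$. It is geometrically irreducible of degree $2^k$. It has exactly $s$ branch points, and above each of them all ramification indices are $2$. By the Riemann--Hurwitz formula its genus satisfies
$$
\gamma-1=2^{k-2}(s-4)>(\nu-1)2^k.
$$
By the definition of $W$, there is a point of $Y(L)$ above $\theta$. Theorem \ref{ThmVojta} leaves finitely many $\theta$ for each $W$ and $\nu$, and there are finitely many choices of these.
\end{proof}

\subsection{A conditional bound for the length}\label{SecCond}

\begin{proof}[Proof of Theorem \ref{ThmCond}]
Here the implied constants depend on $L$. Consider an $x$-arithmetic progression of large length $N$. The roots of $F$ lie in $L$, and we label them so that $\theta_1$ has the greatest height. By the first assertion of Lemma \ref{LemmaRedX}, $h(\theta_1)\gg N$.

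For a prime $w$ of $L$ put
$$
\delta_k(i)=\ord_w(i-\theta_k)-\min\{0,\ord_w\theta_k\}\ge0.
$$
This is positive only when $\theta_k\equiv i\pmod w$. For the indices with $F(i)\ne0$, let $\mathfrak d_i$ be the product of the primes $w$ at which $\delta_1(i)$ is odd.

A prime $w$ above $p\le N$ divides at most $2N/p$ of the $\mathfrak d_i$. Now let $w$ lie above $p>N$ and divide $\mathfrak d_i$. For each $k$, at most one index has $\delta_k>0$. So $w$ divides no other $\mathfrak d_{i'}$, and some index $i'$ has $\delta_k(i')=0$ for all $k$. As $F(i)/F(i')$ is a square, $\delta_1(i)+\delta_2(i)+\delta_3(i)$ is even. Hence $\theta_1-\theta_2$ or $\theta_1-\theta_3$ vanishes at $w$. Writing $\mathrm N$ for the norm, we deduce that
$$
\sum_i\log\mathrm N\mathfrak d_i\ll N\log N+h(\theta_1).
$$
Thus there is a set $T$ of six indices with $\sum_{i\in T}\log\mathrm N\mathfrak d_i\ll\log N+h(\theta_1)/N$.

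The ideal generated by $\prod_{i\in T}(i-\theta_1)$ is $\prod_{i\in T}\mathfrak d_i$ times a square. By the finiteness of the class group and the unit theorem, there is $\alpha\in L^\times$ with $h(\alpha)\ll\log N+h(\theta_1)/N$ such that $\alpha\prod_{i\in T}(i-\theta_1)$ is a square in $L$. Applying $\mathrm M(L)$ to $G(t)=\alpha\prod_{i\in T}(i-t)$ gives
$$
h(\theta_1)\ll\log N+h(\theta_1)/N.
$$
Since $h(\theta_1)\gg N$, this bounds $N$.
\end{proof}

\section{Applications to families of twists}

\subsection{Pointwise bounds}\label{SecTwists}

\begin{proof}[Proof of Corollary \ref{CoroTwists}]
Write $E:y^2=f_0(x)$ with $f_0=x^3+Ax+B\in\Z[x]$, and let $e_1,e_2,e_3$ be the roots of $f_0$. Then $E^{(D)}$ is $y^2=\prod_k(x-De_k)$. Take an $x$-arithmetic progression on $E^{(D)}$ whose length $N$ is large in terms of $E$, and use the notation of Section \ref{SecX}. By Lemma \ref{LemmaUnmarked}, it suffices to show that at most $\omega(D)$ indices are marked.

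Let $w\mid p$ mark $i$. By Lemma \ref{LemmaPrivate} we have $p>N$, so $p\nmid2\,\mathrm{disc}(f_0)$. The same lemma shows that $\kappa$ takes a value of odd order at $w$. Hence $p\mid D$.

Suppose that a place above the same prime marks another index $i'$. Let $v$ be a place above $w$ of the splitting field of $f_0$; it is unramified over $p$. We can label the roots $\theta_k=(De_k-a)/b$ so that $\theta_1=\theta\equiv i$ and $\theta_2\equiv i'$ modulo $v$. Then $\theta_1-\theta_2$ is a unit. As the differences of the $e_k$ are units, so are all the differences of the $\theta_k$. Choose an index $i''$ which is congruent to no $\theta_k$. Then $\ord_v(F(i)/F(i''))=\ord_w(i-\theta)$ is odd, although $F(i)/F(i'')$ is a square. So each prime divisor of $D$ accounts for at most one marked index.
\end{proof}

\subsection{Average bounds}\label{SecAvg}

\begin{proof}[Proof of Corollary \ref{CoroAvg}]
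We use the same two inputs as \cite{GFP}. Fouvry \cite[Th\'eor\`eme 1]{Fouvry} proved that $3^{(\rk A_n(\Q))/2}$ has bounded average. Heath-Brown \cite[Theorem 1]{HB} proved that every fixed power of the order of the $2$-Selmer group of $B_n$ has bounded average, and this order is at least $2^{\rk B_n(\Q)}$. Theorem \ref{ThmIntro}, with $j_0=0$ and $j_0=1728$, gives $\beta(E)\le2\,\rk E(\Q)+O(1)$ in both families. The two assertions follow.
\end{proof}

\end{document}
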